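\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\om{\omega}
\newcommand\OH{\Omega_H}
\newcommand\eps{\varepsilon}

\title{Mode Stability for the Klein--Gordon Equation\\
on Odd-Dimensional Myers--Perry Black Holes\\
with Equal Angular Momenta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a Myers--Perry black hole of any odd dimension $D\ge5$ with equal angular
momenta, the wave and Klein--Gordon equations are shown to have neither
growing modes nor modes of real frequency. This holds for every field mass and
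throughout the subextremal range. It also holds at extremality, where the
threshold frequency of superradiance is left out. The same conclusion is
obtained for the tensor-type gravitational perturbations of Kunduri, Lucietti
and Reall, apart from an explicit finite set of harmonics in each dimension.
The proof rests on a Liouville normal form of the radial equation in which the
potential has a single barrier and a convexity property on either side of it.
\end{abstract}

\section{Introduction}

A wave $e^{-i\om t+im\psi}$ which meets a black hole of angular velocity $\OH$
is amplified if
\begin{equation}\label{super}
0<\om<m\OH .
\end{equation}
For these \emph{superradiant} frequencies, conservation of energy does not
forbid a \emph{mode}, that is, a solution which is regular at the future
horizon and receives no radiation from infinity. \emph{Mode stability} is the
statement that there are nevertheless no modes with $\Im\om\ge0$.

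For the Kerr black hole Whiting \cite{Wh} excluded growing modes of massless
fields by an integral transformation of the radial equation.
Shlapentokh-Rothman \cite{SR15} extended the method to real frequencies, and
Teixeira da Costa \cite{TdC} to the extremal case. Recently Hintz \cite{Hi}
treated the Klein--Gordon equation on Kerr--de Sitter spacetimes. The property
is a delicate one. On Kerr it can be destroyed by a field mass \cite{SR14} or
by a nonnegative potential of short range \cite{Mo}.

The analogues of Kerr in higher dimensions are the black holes of Myers \&
Perry \cite{MP}. In dimension five the radial equation is still of confluent
Heun type, and massless scalar fields were treated by Cveti\v{c}, Pope, Whiting
\& Zhang \cite{CPWZ}; see also Peters \cite{Pe} and Giorgi \& Grassi \cite{GG}.
As the dimension grows the radial equation acquires more singular points, and
no counterpart of Whiting's transformation is known.

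The most symmetric rotating members of the family have dimension $D=2N+3$ and
all $N+1$ angular momenta equal. Kunduri, Lucietti \& Reall \cite{KLR} reduced
both the Klein--Gordon equation $\Box\Phi=M^2\Phi$ and, for $N\ge2$, the
tensor-type gravitational perturbations of these black holes to one radial
equation. It is labelled by the total angular momentum $l$ and the azimuthal
number $m$. They proved that there are no growing modes for $m=0$. For $m\ne0$
they found no evidence of an instability, but to our knowledge a proof for
$D\ge7$ has been missing. We will show the following.

\begin{Theorem}\label{main}
Consider a Myers--Perry black hole of dimension $2N+3$, $N\ge1$, with equal
nonzero angular momenta. Let $\Im\om\ge0$. If the black hole is extremal, let
moreover $\om\ne m\OH$.
\begin{enumerate}
\item[\rm(i)] For every $M\ge0$ and all $l$, $m$, the Klein--Gordon equation
has no mode of frequency $\om$.
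\item[\rm(ii)] For $N\ge2$ there is no tensor-type gravitational mode of
frequency $\om$, except possibly for the finitely many pairs $(l,m)$ with
$|m|=l+2<4(N+1)^2$.
\end{enumerate}
\end{Theorem}

Part (i) settles the scalar problem for this family. The exceptional pairs in
(ii) are not decided here, and neither is the case of unequal angular momenta.
Part (ii) cannot be extended to all gravitational perturbations, in view of the
scalar-type instabilities found numerically in \cite{DFMRS,HS}.

Section~\ref{prelim} gives the radial equation and reduces Theorem~\ref{main}
to a statement about it. Section~\ref{idea} introduces the monotone quantity on
which the proof is based, with Hankel functions as an example. Its hypotheses
are verified on the horizon side of the barrier in Section~\ref{inner} and on
the far side in Section~\ref{outer}. Most of the work is in the latter section.
Real frequencies are then excluded in Section~\ref{real}, and growing modes in
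Section~\ref{grow}.

\section{Preliminaries about the radial equation}\label{prelim}

We scale the common rotation parameter to $1$ and put
\[
u=r^2,\qquad s=\log u,\qquad \eta=\mu u^{-N-1},\qquad F=1-(u-1)\eta ,
\]
where $\mu>0$ is the mass parameter. The metric is \cite[Section~2]{KLR}
\[
-\frac{F}{1+\eta}\,dt^2+\frac{dr^2}{F}
+r^2(1+\eta)(d\psi+\mathcal A-\Omega\,dt)^2+r^2\hat g,
\qquad \Omega=\frac{\eta}{1+\eta}.
\]
Here $\hat g$ is the Fubini--Study metric on $\mathbb{CP}^N$, with K\"ahler
form $\frac12d\mathcal A$. The horizon is at the largest zero $u_+$ of $F$, and
$\OH=1/u_+$. We have $u_+\ge1+1/N$, with equality in the extremal case.
Subscripts $s$, $u$, $x$, $\xi$ will denote derivatives. Note that
\begin{equation}\label{Fpos}
F>0,\qquad F_s=\eta\,(Nu-N-1)>0\qquad(u>u_+).
\end{equation}

For a perturbation with factor $e^{-i\om t+im\psi}R(r)$, $m\in\mathbb Z$, the
radial equation \cite[(13), (33), (35)]{KLR} can be written as
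\begin{gather}
4u^{-N}\big(u^NFR_s\big)_s+TR=0,\label{rad}\\
T=k^2u-m^2-\lambda-\eps\eta+\frac{\eta\,(\om u-m)^2}{F},
\qquad k^2=\om^2-M^2,\label{T}
\end{gather}
where $\lambda=l(l+2N)-m^2$. For scalar fields $\eps=0$. For tensor
perturbations $M=0$, and $\eps=0$ or $8$ according as the harmonic is
anti-hermitian or hermitian. We take $\Im k>0$ for $\Im\om>0$ and extend $k$
continuously to real $\om$.

Let $dr_*=(1+\eta)^{1/2}F^{-1}dr$. A nonzero solution of \eqref{rad} is
\emph{ingoing} if
\[
R=\exp\Big({-i}\int(\om-m\Omega)\,dr_*\Big)\,\phi(u),
\qquad \phi\in C^\infty([u_+,\infty)).
\]
It is \emph{outgoing} if, as $r\to\infty$,
\[
R\sim\mathrm{const}\cdot r^{-N-1/2}e^{ikr}\quad(k\ne0),
\qquad R=o(r^{-N})\quad(k=0).
\]
A \emph{mode} is a solution with both properties. We use the standard theory of
regular and irregular singular points \cite[Chapters~5 and~7]{Ol}. For the
frequencies in Theorem~\ref{main} the ingoing solution is unique up to a
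factor, and $\phi(u_+)\ne0$. For $k\ne0$ the outgoing solution is unique up to
a factor, and it has an asymptotic expansion in powers of $1/r$ which may be
differentiated.

\begin{Theorem}\label{radial}
Let $N\ge1$, $M\ge0$, $0\le\eps\le8$, $m\in\mathbb Z$, and assume one of the
following:
\begin{enumerate}
\item[\rm(a)] $\lambda\ge2N|m|$;
\item[\rm(b)] $N\ge3$, $\lambda\ge0$ and $|m|\ge4(N+1)^2$;
\item[\rm(c)] $N=2$, $\lambda\ge-4$ and $|m|\ge36$.
\end{enumerate}
Then \eqref{rad} has no mode with $\Im\om\ge0$, where $\om\ne m\OH$ is assumed
in the extremal case.
\end{Theorem}

This implies Theorem~\ref{main}. Indeed, (a) holds whenever $|m|\le l$, hence
for all scalar harmonics. The tensor harmonics lift to transverse traceless
harmonics of degree $l\ge2$ on $S^{2N+1}$ \cite[Section~3.3]{KLR}. These form
the representation of $SO(2N+2)$ with highest weight $(l,2,0,\ldots,0)$, see
\cite{RO}, and $m$ is the sum of the components of a weight. So $|m|\le l+2$
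and $l-m$ is even. Thus only $|m|=l+2$ remains. Then $\lambda=(2N-4)l-4$, so
(b) or (c) holds once $|m|\ge4(N+1)^2$.

From now on the hypotheses of Theorem~\ref{radial} are in force. Complex
conjugation sends $(\om,m)$ to $(-\bar\om,-m)$, so we may assume $m\ge0$.

We make the Liouville transformation
\[
v=u^{(N-1)/2}R,\qquad \partial_x=2uF\,\partial_s=r^3F\,\partial_r .
\]
The horizon is then at $x=-\infty$, and \eqref{rad} becomes
\begin{equation}\label{normal}
v_{xx}+Kv=0,\qquad K=u^2F\,(T-V),\qquad V=(N-1)\big(2F_s+(N+1)F\big).
\end{equation}
By \eqref{Fpos} we have $V\ge0$. Put $y=v_x/v$. For the ingoing solution $y$ is
a smooth function of $u$ near $u_+$, with
\begin{equation}\label{yhor}
y(u_+)=ik_+,\qquad k_+:=u_+^2\,\eta(u_+)^{1/2}(m\OH-\om),\qquad K(u_+)=k_+^2 .
\end{equation}
For the outgoing solution with real $k\ne0$ we have
\begin{equation}\label{yinf}
|v|^2\sim\mathrm{const}\cdot r^{-3},\qquad y=ikr^3+O(r^2)\qquad(r\to\infty).
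\end{equation}

\section{The method, illustrated by Hankel functions}\label{idea}

Let $K$ be real, let $v_{xx}+Kv=0$, and put
\[
\rho:=\Re(\bar v v_x)=\tfrac12\big(|v|^2\big)_x .
\]
Inside a barrier $\rho$ cannot decrease:
\begin{equation}\label{barrier}
\rho_x=|v_x|^2-K|v|^2\ge0\qquad(K\le0).
\end{equation}
For a nonzero solution the inequality is strict where $K<0$. Outside a barrier
we will use the next lemma. It is in the tradition of Sonin's argument
\cite[Section~7.31]{Sz} and of Hartman's work \cite{Ha} on solutions with
monotone modulus.

\begin{Lemma}\label{mono}
Let $K$ be $C^2$ on an interval, with $K>0$, $K_x\ne0$ and $K^{-1/2}$ convex.
Then
\[
Q:=\rho+\frac{2K}{K_x}\,\big|v_x-i\sqrt K\,v\big|^2
\]
is nondecreasing there.
\end{Lemma}

\begin{proof}
Put $\kappa=\sqrt K$ and $h=v_x-i\kappa v$. Then
$h_x=-i\kappa h-i\kappa_xv$, and hence
\[
\big(|h|^2\big)_x=-2\kappa_x\Im(\bar vh),\qquad
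\rho_x=|h|^2+2\kappa\Im(\bar vh).
\]
Since $2K/K_x=\kappa/\kappa_x$, we get
\[
Q_x=\big(1+(\kappa/\kappa_x)_x\big)|h|^2
=\kappa^3\kappa_x^{-2}\,(\kappa^{-1})_{xx}\,|h|^2\ge0.\qedhere
\]
\end{proof}

For example, let $K=e^{2x}-\nu^2$ with $\nu\ge0$, and $v=H^{(1)}_\nu(e^x)$.
For $e^x>\nu$ the function $K^{-1/2}$ is a series of exponentials with
nonnegative coefficients, hence convex. Also $Q\to0$ as $x\to\infty$. So
$\rho\le Q\le0$, and we recover the classical fact that $J_\nu^2+Y_\nu^2$
decreases beyond the turning point.

Thus the modulus of a pure travelling wave grows as one approaches the barrier.
A real superradiant mode would be a pure travelling wave at both ends. If there
is only one barrier and the lemma applies on both sides of it, then $\rho\ge0$
at its left edge and $\rho\le0$ at its right edge. This contradicts
\eqref{barrier}. The hypotheses of the lemma are not invariant under Liouville
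transformations, so the choice of \eqref{normal} matters.

\section{The potential between the horizon and the barrier}\label{inner}

In this section and the next, $\om$ is real and positive, $m\ge1$, and
\[
u_0:=m/\om .
\]
Condition \eqref{super} says that $u_0>u_+$.

\begin{Proposition}\label{propin}
Let $0<\om<m\OH$ and $M\le\om$. There is $u_1\in(u_+,u_0)$ such that $K<0$ on
$(u_1,u_0]$, while $K>0$ and $K_s<0$ on $[u_+,u_1)$. On $(u_+,u_1)$ the
function $K^{-1/2}$ is convex in $x$.
\end{Proposition}

\begin{proof}
Put $X=u^{N+1}F=u^{N+1}-\mu u+\mu$. By \eqref{T} and \eqref{normal},
\begin{gather}
K=\mu\om^2u^{1-N}(u_0-u)^2(1-\Theta),\label{Kin}\\
\mu\om^2\,\Theta=\frac{k^2X}{u_0-u}
+\frac{\gamma X+\frac\eps8(NX+8\mu F)+XV}{(u_0-u)^2},\label{Theta}
\end{gather}
where $\gamma=m^2+\lambda-k^2u_0-\eps N/8$. Since
$k^2u_0\le m^2/u_0\le Nm^2/(N+1)$, we have
\[
\gamma\ge\frac{m^2}{N+1}+\lambda-N>0
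\]
in each of the cases (a), (b), (c).

Let $\mathcal C$ be the class of nonnegative, nondecreasing, convex functions
of $s$. It is closed under sums and products. We check that the ingredients of
\eqref{Theta} are in $\mathcal C$ for $u_+<u<u_0$. This is clear for
$(u_0-u)^{-1}$.

By \eqref{Fpos}, $X$ is positive and increasing. From $\eta<1/(u-1)$ we get
$\eta u<N+1$, so
\[
X_{ss}=\big((N+1)^2-\eta u\big)u^{N+1}\ge N(N+1)u^{N+1}.
\]
Hence $X\in\mathcal C$. Since $(z-2/N)/z^2\le N/8$ for $z>0$, we also have
\[
8\mu F_{ss}=-8N^2\eta^2\big(u-(1+1/N)^2\big)u^{N+1}\ge-N^3u^{N+1}.
\]
Hence $NX+8\mu F\in\mathcal C$.

Finally $XV=2(N-1)\Psi\Psi_s$, where $\Psi=u^{(N+1)/2}F$. Here $\Psi>0$,
$\Psi_s>0$ and
\[
\Psi_{ss}=\tfrac14(N+1)^2\Psi+N\mu u^{(1-N)/2}>0 .
\]
So $(\Psi\Psi_s)_s=\Psi_s^2+\frac14(N+1)^2\Psi^2+N\mu uF$ is positive and
increasing, and $XV\in\mathcal C$.

Thus $\Theta\in\mathcal C$, and $\Theta$ increases strictly from $0$ at $u_+$
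to $\infty$ at $u_0$. Define $u_1$ by $\Theta(u_1)=1$. The assertions on the
signs of $K$ and $K_s$ follow from \eqref{Kin} and \eqref{Theta}. On
$(u_+,u_1)$ we have
\[
K^{-1/2}=\mathrm{const}\cdot u^{(N-1)/2}(u_0-u)^{-1}(1-\Theta)^{-1/2}
\in\mathcal C .
\]
Since $s_x=2uF$ is increasing, $s$ is convex in $x$. Therefore $K^{-1/2}$ is
convex in $x$.
\end{proof}

\section{The potential beyond the barrier}\label{outer}

\begin{Proposition}\label{propout}
Let $0<\om\le m\OH$. At every point $u>u_0$ where $K>0$ we have $K_x>0$ and
$(K^{-1/2})_{xx}\ge0$. If $\om\le M$, then $K\le0$ on $(u_0,\infty)$.
\end{Proposition}

The proof takes up this section.

\subsection{A factorization}

For $u>u_0$ put
\[
q=e^{-\tau}=\frac{u_0}u,\qquad \beta=\frac1{u_0-1},\qquad
\theta=1-F(u_0),\qquad E=\theta q^N,\qquad c=\frac{m^2}{1+\beta}.
\]
Then $\partial_\tau=\partial_s$, and from $u_0\ge u_+$ we get
\begin{equation}\label{range}
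0<\beta\le N,\qquad 0<\theta\le1 .
\end{equation}
In these variables $\eta=\beta qE$ and $F=1-E-\beta E(1-q)$. Define
\begin{equation}\label{A}
A:=\frac{F}{(1-q)(1-E)}=\frac1{1-q}-\frac{\beta E}{1-E},
\qquad p:=-\frac{A_s}A .
\end{equation}
Since $\om^2u=(m^2-c)/q$, we find
\[
\om^2u-m^2+\frac{\eta(\om u-m)^2}F
=\frac{m^2}q\Big(1-q+\frac{\beta E(1-q)^2}F\Big)-\frac cq
=\frac1q\Big(\frac{m^2}A-c\Big).
\]
Consequently
\begin{equation}\label{fact}
K=u_0^2\,w^2\,\Sigma,\qquad \Sigma:=m^2-AH,
\end{equation}
where
\[
w:=\big(q^{-3}(1-q)(1-E)\big)^{1/2},\qquad
H:=c+M^2u_0+q\,(\lambda+\eps\eta+V).
\]
Define a variable $\xi$ by $\partial_\xi=Aq^2\partial_s$. Then
$\partial_x=2u_0w^2\partial_\xi$. Where $\Sigma>0$, put $g=\Sigma^{-1/2}$.
There
\begin{equation}\label{split}
\big(K^{-1/2}\big)_{xx}=4u_0w^2\,\big(w\,g_{\xi\xi}-g\,w_{\xi\xi}\big).
\end{equation}
We will show that both $w$ and $\Sigma$ are increasing and concave in $\xi$ at
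such points.

\subsection{The functions $A$ and $w$}

Let $B$ be the function \eqref{A} for $\beta=N$, $\theta=1$:
\[
B:=\frac1{1-q}-\frac{Nq^N}{1-q^N}
=\frac{\sum_{i=1}^N iq^i}{\sum_{i=1}^Nq^i}.
\]

\begin{Lemma}\label{lemA}
We have $A_s\le0\le A_{ss}$, and
\begin{gather}
A\ge B\ge\tfrac12(N+1)\big(1-\tfrac16(N-1)\tau\big),\label{Alow}\\
p\ge\tfrac16(N-1)\,q^{(N-1)/2}\qquad\big((N+1)\tau\le6\big).\label{plow}
\end{gather}
If $N=2$, then $p\ge q/6$ for all $\tau>0$.
\end{Lemma}

\begin{proof}
We have the expansion
\begin{equation}\label{AB}
A=B+\sum_{j\ge1}\big(N-\beta\theta^j\big)e^{-Nj\tau},
\end{equation}
whose coefficients are nonnegative by \eqref{range}. Each exponential in it is
convex and has logarithmic derivative at most $-N$. So it suffices to prove the
assertions for $A=B$. Write
\[
B=\tfrac12(N+1)-(\log Z)_s,\qquad
Z=\sum_{i=1}^Ne^{((N+1)/2-i)\tau}=\frac{\sinh(N\tau/2)}{\sinh(\tau/2)}.
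\]
The sum for $Z$ and its symmetry $i\mapsto N+1-i$ give
\begin{equation}\label{var}
-B_s=\frac1{Z^2}\sum_{i<j}(i-j)^2\cosh\big((N+1-i-j)\tau\big)
\ge\frac{N^2(N^2-1)}{12\,Z^2},
\end{equation}
with equality at $\tau=0$.

Convexity of $B$ is the familiar concavity of the Brillouin function. Indeed,
the quotient for $Z$ gives
\[
B_{ss}=2\tau^{-3}\big(\chi(\tau/2)-\chi(N\tau/2)\big),\qquad
\chi(z)=\frac{z^3\cosh z}{\sinh^3z}.
\]
The function $\chi$ decreases for $z>0$, since
\[
-2z\sinh z\cosh z\,\frac{\chi'(z)}{\chi(z)}
=2z(2+\cosh2z)-3\sinh2z
=\sum_{j\ge2}\frac{(2j-2)(2z)^{2j+1}}{(2j+1)!}.
\]

So $B$ lies above its tangent at $\tau=0$, which is \eqref{Alow}. Integration
of this inequality gives $\log(Z/N)\le(N^2-1)\tau^2/24$. By \eqref{var} and
$B\le\frac12(N+1)$ it follows that
\[
-B_s/B\ge\tfrac16(N-1)\exp\big({-(N^2-1)\tau^2/12}\big),
\]
which implies \eqref{plow}. For $N=2$ we have $-B_s=q/(1+q)^2\ge q/4$ and
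$B\le3/2$.
\end{proof}

\begin{Lemma}\label{lemw}
We have $w_\xi>0$ and $w_{\xi\xi}\le0$.
\end{Lemma}

\begin{proof}
With $z=q^{-2}>1$ we can write
\[
w^2=\big(z^{3/4}-z^{1/4}\big)\big(z^{3/4}-\theta z^{3/4-N/2}\big).
\]
For $0<\theta\le1$ the function $z^{3/4}-\theta z^{1/4}$ is increasing, with
second derivative $-\frac3{16}z^{-7/4}(z^{1/2}-\theta)\le0$. For $N\ge2$ the
exponent $3/4-N/2$ is negative. Thus both factors are positive, increasing and
concave in $z$, and so is their geometric mean $w$. By Lemma~\ref{lemA},
$w_\xi=2A\,dw/dz$ is a product of positive nonincreasing functions.
\end{proof}

\subsection{The function $\Sigma$}

If $H$ were positive, decreasing and convex, then so would be $AH$, and we
would be done. This is the case for $N=1$, where $V=0$. For $N\ge2$, however,
$V$ rises steeply just outside a nearly extremal horizon. The remedy is that
$\Sigma$ can be positive in that region only if $m$ is of order $N^2$ at least,
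and then the other terms of $H$ dominate.

\begin{Lemma}\label{lemS}
At every point where $\Sigma>0$ we have $\Sigma_\xi>0$ and
$\Sigma_{\xi\xi}\le0$.
\end{Lemma}

\begin{proof}
Differentiation of \eqref{fact} gives
\begin{gather*}
\Sigma_\xi=A^2q^2\,(pH-H_s),\\
\Sigma_{\xi\xi}=-A^3q^4\Big(\big(A_{ss}/A+p^2+2p\big)H-(2+3p)H_s+H_{ss}\Big).
\end{gather*}
Here $H>0$, $p\ge0$ and $A_{ss}\ge0$. So it is enough to show that
\[
pH-H_s>0,\qquad 2pH-(2+3p)H_s+H_{ss}\ge0 .
\]
The part $M^2u_0+\eps q\eta$ of $H$ is nonnegative, nonincreasing and convex,
so it may be dropped. Insert the remaining part $c+q(\lambda+V)$, divide by
$q$, and drop the undifferentiated terms in $V$, which are nonnegative. We are
left with proving $S_1>0$ and $S_2\ge0$, where
\begin{align*}
S_1&:=p\,(c/q+\lambda)+\lambda-V_s,\\
S_2&:=p\,(2c/q+5\lambda-3V_s)+3\lambda-4V_s+V_{ss}.
\end{align*}
For $N=1$ this is clear, since $V=0$ and $\lambda>0$. So let $N\ge2$.

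In the present variables
\[
V=(N-1)\Big(N+1+E\big((N-1)(1+\beta)-(N+1)\beta q\big)\Big).
\]
Differentiating, and using $(N+1)\beta\le N(1+\beta)$, we obtain
\begin{equation}\label{Vder}
\begin{split}
V_s&\le N(N-1)(1+\beta)E\,\big[(N+1)q-(N-1)\big],\\
-V_{ss}&\le N(N-1)(1+\beta)E\,\big[(N+1)^2q-N(N-1)\big].
\end{split}
\end{equation}
By Bernoulli's inequality the two square brackets are at most $2q^{(N+1)/2}$
and $(3N+1)q^{(N+1)^2/(3N+1)}$, respectively. Both exponents exceed $(N-1)/3$.
Also $(1+\beta)E\le(N+1)q^N$. Hence
\begin{equation}\label{Vbound}
V_s\le2Lq^d,\qquad -V_{ss}\le(3N+1)Lq^d,\qquad
L:=N(N^2-1),\quad d:=\tfrac13(4N-1).
\end{equation}

Suppose that $q\le N(N-1)/(N+1)^2$. Then both brackets in \eqref{Vder} are
nonpositive, so $V_s\le0\le V_{ss}$. Also $p>0$ by \eqref{AB} and \eqref{var}.
This gives $S_1>0$ and $S_2\ge0$ if $\lambda\ge0$. In cases (a) and (b) we may
therefore assume that
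\[
\tau<\log\frac{(N+1)^2}{N(N-1)}\le\frac1N+\frac2{N-1}.
\]
Then $(N-1)\tau<3$. For $N\ge3$ this implies $(N+1)\tau\le6$, and for $N=2$ we
have $3\tau<3\log\frac92<6$. So \eqref{plow} applies.

\paragraph{Case (a).}
From $\Sigma>0$ we get $m^2>A(c+q\lambda)$. Since $A\ge B$, $c\ge m^2/(N+1)$
and $\lambda\ge2Nm$, it follows that
\[
m>2N(N+1)\,q\,\frac{B}{N+1-B}.
\]
Put $\delta=(N-1)\tau/6<\frac12$. The function $\log\frac{1+\delta}{1-\delta}$
is convex on $[0,\frac12]$, and $2\log3<\frac52$. So \eqref{Alow} gives
\[
\frac B{N+1-B}\ge\frac{1-\delta}{1+\delta}\ge e^{-5\delta/2}=q^{5(N-1)/12}.
\]
Insert the resulting bound for $m$ into $\lambda\ge2Nm$ and $c\ge m^2/(N+1)$.
This yields
\[
\lambda\ge4Lq^\alpha,\qquad c/q\ge4Lq^\alpha,\qquad
\alpha:=1+\tfrac56(N-1).
\]
Note that $\alpha+\frac12(N-1)=d$. By \eqref{Vbound} and \eqref{plow} we
conclude that $S_1\ge2Lq^\alpha>0$ and
\[
S_2\ge22Lq^\alpha p+4Lq^\alpha-(3N+1)Lq^d
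\ge\big(\tfrac{11}3(N-1)-3(N-1)\big)Lq^d>0 .
\]

\paragraph{Case (b).}
Now $c/q\ge16(N+1)^3$, $\lambda\ge0$ and $p\ge\frac16(N-1)q^d$. Since
$L\le(N+1)^3$, we get from \eqref{Vbound} that
\begin{align*}
S_1&\ge(N^2-1)\big(\tfrac83(N+1)^2-2N\big)q^d>0,\\
S_2&\ge(N^2-1)\big(\tfrac{13}3(N+1)^2-3N(N+3)\big)q^d>0 .
\end{align*}

\paragraph{Case (c).}
For all $\tau>0$ we have $c\ge432$, $\lambda\ge-4$, $p\ge q/6$, $V_s\le12$ and
$-V_{ss}\le42$. Hence $S_1\ge\frac16(432-4)-16>0$ and
$S_2\ge\frac16(864-56)-102>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propout}]
Where $K>0$, Lemma~\ref{lemS} gives $g_{\xi\xi}\ge0$. The first assertion now
follows from \eqref{fact}, \eqref{split} and Lemmas~\ref{lemw} and~\ref{lemS}.
If $\Sigma$ is positive at some point, then by Lemma~\ref{lemS} it increases
from there on. Its limit as $u\to\infty$ is $m^2-c-M^2u_0=k^2u_0$. So this can
only happen if $\om>M$.
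\end{proof}

\section{Absence of modes of real frequency}\label{real}

We prove Theorem~\ref{radial} for real $\om$. Let $v$ be a mode. The flux
$J=\Im(\bar vv_x)$ is constant, and $|v|$ has a finite nonzero limit at the
horizon. By \eqref{yhor}, $J$ is a positive multiple of $m\OH-\om$.

\paragraph{Case $|\om|>M$.}
By \eqref{yinf}, $J$ is also a positive multiple of $k$, which has the sign of
$\om$. Hence $M<\om<m\OH$. By Propositions~\ref{propin} and~\ref{propout} there
are points $u_1<u_0<u_2$ such that $K\le0$ on $[u_1,u_2]$ and such that
Lemma~\ref{mono} applies on $(u_+,u_1)$ and on $(u_2,\infty)$. We write
\[
Q=|v|^2\Big(\Re y+\frac{2K}{K_x}\,\big|y-i\sqrt K\big|^2\Big).
\]

At the horizon $y^2+K=-y_x=O(F)$, while $y+i\sqrt K\to2ik_+\ne0$. Hence
$y-i\sqrt K=O(F)$. Moreover $K_x=2uFK_s$, with $K_s(u_+)<0$. So $Q=O(F)$ tends
to $0$, whether or not the horizon is degenerate. By Lemma~\ref{mono} and
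$K_x<0$ we get $\rho\ge Q\ge0$ on $(u_+,u_1)$. Then \eqref{barrier} gives
\begin{equation}\label{rhopos}
\rho(u_0)>0 .
\end{equation}
Note for later use that this derivation of \eqref{rhopos} applies to the
ingoing solution whenever the hypotheses of Proposition~\ref{propin} hold.

At infinity $\sqrt K=kr^3+O(r)$ and $K/K_x=O(r^{-2})$. So $Q=O(1/r)$ by
\eqref{yinf}. By Lemma~\ref{mono} and $K_x>0$ we get $\rho\le Q\le0$ on
$(u_2,\infty)$. But $\rho(u_2)\ge\rho(u_0)>0$ by \eqref{barrier}. This is a
contradiction.

\paragraph{Case $|\om|\le M$.}
Here $J=0$. For $|\om|<M$ this follows from exponential decay. For $k=0$ the
point $r=\infty$ is a regular singularity of \eqref{rad}, where the solutions
behave as powers of $r$ whose exponents add up to $-2N$. So not all solutions
are $o(r^{-N})$. Hence $R$ and $\bar R$ are proportional, and again $J=0$.

Therefore $\om=m\OH$, and the black hole is subextremal by hypothesis. We have
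$K\le0$ on $(u_+,\infty)$. This follows from Proposition~\ref{propout} if
$m>0$, and directly from \eqref{T} if $m=\om=0$. Since $\rho\to0$ at the
horizon, \eqref{barrier} shows that $|v|$ is nondecreasing. But
$v=r^{N-1}R\to0$ at infinity, which is again a contradiction.

\section{Absence of growing modes}\label{grow}

We follow the strategy of Press \& Teukolsky \cite{PT}: under a deformation of
the parameters, a growing mode would have to reach the real axis. It is
convenient to deform the field mass. The branch point $k=0$ then needs an
argument of its own.

\subsection{Bounds for the frequency}

Let $R$ be a mode with $\Im\om>0$. Let $T[z]$ denote \eqref{T} with $\om$
replaced by $z$, also in $k^2$. Then
\[
P(z):=\int\big(T[z]\,|R|^2-4F|R_s|^2\big)u^N\,ds=I_2z^2-2I_1z+I_0
\]
is a real quadratic polynomial. The integral is over $u>u_+$, and it converges
because $R$ decays exponentially in $r_*$ at both ends. Integration by parts
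gives $P(\om)=0$, so $P(z)=I_2(z-\om)(z-\bar\om)$. Put
$d\nu=\eta F^{-1}|R|^2u^Nds$. Since $m^2+\lambda\ge0$, we have
\[
I_2\ge\int u^2\,d\nu,\qquad I_1=m\int u\,d\nu,\qquad I_0\le m^2\int d\nu .
\]
It follows that
\begin{equation}\label{apriori}
|\om|\le m\OH,\qquad m>0,\qquad \Re\om>0 .
\end{equation}
Also $P(m\OH)>0$, so $T[m\OH]$ is positive somewhere. The function
$T[m\OH]/u+M^2$ is bounded on $(u_+,\infty)$ and independent of $M$. Hence
there are no growing modes for large $M$.

\subsection{The subextremal case}

Fix all parameters except $\om$ and $M$. Let $W(\om,M)$ be the Wronskian of the
ingoing and the outgoing solution, normalized by their leading coefficients.
The first solution is given by a Frobenius series, and the second by the usual
Volterra equation for a potential which is $O(r^{-2})$. So $W$ is continuous
for $\Im\om\ge0$, $M\ge0$, $k\ne0$, and holomorphic in $\om$ for $\Im\om>0$. By
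\eqref{apriori} it does not vanish identically in $\om$.

Let $\mathcal S$ be the set of $M\ge0$ for which there is a growing mode. It is
bounded, and by Rouch\'e's theorem it is open in $[0,\infty)$. Suppose that it
is not empty. Then $M_*=\sup\mathcal S$ is positive and not in $\mathcal S$.
Take growing modes with masses $M_j\to M_*$ and frequencies $\om_j$. By
\eqref{apriori} we may assume that $\om_j\to\om_*$, with $\Re\om_*\ge0$. If
$\om_*\ne M_*$, then $W(\om_*,M_*)=0$. This contradicts either
$M_*\notin\mathcal S$ or Section~\ref{real}. Hence
\[
0<\om_*=M_*\le m\OH,\qquad k_j\to0,\qquad \Im k_j^2=2\Re\om_j\Im\om_j>0 .
\]

Write \eqref{normal} as
\[
4\big(u^2Fv_u\big)_u=\big(C(u)-k^2u\big)v,\qquad
C(u)=m^2+\lambda+\eps\eta+V-\frac{\eta(\om u-m)^2}F .
\]
As $u\to\infty$ in $\mathbb C$, the rational function $C$ converges, uniformly
for bounded $\om$. For $\om=\om_*$ its limit is positive. Indeed, for $N\ge2$
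the limit is $m^2+\lambda+N^2-1$. For $N=1$ it is
$m^2+\lambda-\mu\om_*^2\ge\lambda>0$, because $\mu=u_+^2/(u_+-1)\le u_+^2$.

For the ingoing solution at $(\om_*,M_*)$ we have
\begin{equation}\label{rhofar}
\rho(u)>0\qquad\text{for all large }u .
\end{equation}
To see this, note that $\rho(u_0)\ge0$, by \eqref{rhopos} if $\om_*<m\OH$ and
by \eqref{yhor} if $\om_*=m\OH$. By Proposition~\ref{propout} we have $K\le0$
on $(u_0,\infty)$, and $K=-u^2FC<0$ for large $u$. Now use \eqref{barrier}.

We obtain the opposite inequality from Hille's Green transform \cite{Hil} along
the ray $u=U+e^{i\pi/4}z$, $z\ge0$. Fix $U$ so large that \eqref{rhofar} holds
at $U$, that $F$ has no zeros with $|u|\ge U$, and that on the ray
\[
\Re\big(e^{-i\pi/4}u^2F\big)>0,\qquad
\Re\big(e^{i\pi/4}(C(u)-k_j^2U)\big)>0
\]
for all sufficiently large $j$. This is possible since $0\le\arg u^2\le\pi/2$,
$F\to1$ and $k_j\to0$. We have $0<\arg k_j<\pi/2$. So the outgoing asymptotics
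of the $j$th mode $v$ persist in the sector $0\le\arg u\le\pi/4$
\cite[Chapter~7, \S2]{Ol}, and $v$, $v_u$ decay exponentially in $|u|^{1/2}$ on
the ray. There
\[
\frac d{dz}\big(4u^2F\,\bar vv_u\big)
=4e^{-i\pi/4}u^2F\,|v_u|^2
+\Big(e^{i\pi/4}\big(C(u)-k_j^2U\big)-ik_j^2z\Big)|v|^2 .
\]
The right-hand side has nonnegative real part, since
$\Re(-ik_j^2)=\Im k_j^2>0$. Integration over $z\ge0$ gives $\rho(U)\le0$ for
the $j$th mode. The normalized ingoing solution depends continuously on
$(\om,M)$, also at $k=0$. Letting $j\to\infty$ we contradict \eqref{rhofar}. So
$\mathcal S$ is empty.

\subsection{The extremal case}

Let $\mu_e$ be the extremal value of $\mu$, so that $\mu>\mu_e$ is the
subextremal range. We show that a growing mode for $\mu_e$ would persist for
nearby $\mu>\mu_e$.

Normalize $x=0$ at a fixed large value of $u$. As $\mu\downarrow\mu_e$, the
functions $u(x)$ converge locally uniformly. They are monotone, and their
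limits $u_+$ at $-\infty$ converge too. So they converge uniformly on
$(-\infty,0]$. Since $K$ is a polynomial in $u^{\pm1}$, $\mu$ and $\om$, the
operator
\[
\partial_x^2+K\colon\ H^2(-\infty,0)\to L^2(-\infty,0)
\]
is norm continuous in $\mu$ at $\mu_e$ and holomorphic in $\om$.

For $\Im\om>0$ this operator is a compact perturbation of
$\partial_x^2+k_+^2$, where $k_+^2\notin[0,\infty)$. So it is Fredholm of
index~$1$. Two $H^2$ solutions have vanishing Wronskian, so its kernel is
spanned by the ingoing solution. Hence it is surjective. Therefore the ingoing
solution can be normalized, locally in $\om$, so as to be holomorphic in $\om$
and continuous in $\mu$ at $\mu_e$. By its Volterra equation the outgoing
solution has the same properties, and so has the Wronskian.

By \eqref{apriori} and analytic continuation, the zeros of the Wronskian for
$\mu=\mu_e$ in $\Im\om>0$ are isolated. By Rouch\'e's theorem such a zero would
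give a growing mode for some $\mu>\mu_e$, which we have excluded. This
completes the proof of Theorem~\ref{radial}, and with it that of
Theorem~\ref{main}.

\begin{Remark}
Momentum along a flat torus acts as a field mass. So Theorem~\ref{main}(i) also
gives mode stability for scalar fields on the black strings and branes which
are products of these black holes with a flat torus.
\end{Remark}

\end{document}
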